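\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\con}{con}
\DeclareMathOperator{\st}{st}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\Wb}{\overline{W}}

\title{Simplicity of automorphism groups\\
of nonpositively curved polyhedral complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a closed group of automorphisms of an irreducible CAT$(0)$
polyhedral complex with finitely many shapes of cells, acting minimally and
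with no fixed point at infinity. We show that the elements of $G$ supported in
proper closed convex subsets generate a group which is simple or trivial. No
hyperbolicity, walls, local finiteness or independence property are required.
For every Coxeter system of finite rank, we also show that the strict fixators
of proper walls generate an open subgroup of the automorphism group of the
Cayley graph, that this subgroup is a direct product of simple non-linear
groups, and that the quotient is an explicit finite extension of a Coxeter
group. This determines which of these automorphism groups are virtually simple.

\medskip\noindent{\bf R\'esum\'e}\quad
Soit $G$ un groupe ferm\'e d'automorphismes d'un complexe poly\'edral CAT$(0)$
irr\'eductible ayant un nombre fini de types de cellules, agissant de fa\c con
minimale et sans point fixe \`a l'infini. Les \'el\'ements de $G$ \`a support
dans un convexe ferm\'e strict engendrent un groupe simple ou trivial. Nous
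d\'eterminons aussi les syst\`emes de Coxeter de rang fini dont le graphe de
Cayley a un groupe d'automorphismes virtuellement simple.
\end{abstract}

\section{Introduction}

By a theorem of J.~Tits \cite{Tit}, the edge fixators in the automorphism group
of a tree generate, under mild assumptions, a simple group. F.~Haglund and
F.~Paulin \cite{HP} extended this to Gromov hyperbolic complexes with walls.
They remarked that hyperbolicity was probably too strong a hypothesis, although
some irreducibility is needed. In this paper we prove a simplicity theorem for
irreducible CAT$(0)$ complexes in general (Theorem \ref{theo:main}). For the
complexes associated with Coxeter systems, we also compute the quotient of the
automorphism group by its simple part. We begin with the examples. A group is
called \emph{non-linear} if it has no faithful finite-dimensional
representation over any field.

Let $k$ be an even integer and $L$ a finite simplicial graph. Let $W(k,L)$ be
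the Coxeter group generated by the vertices of $L$, the product of two vertices
having order $k/2$ if they are adjacent and infinite order otherwise. Let
$A(k,L)$ be its Davis--Moussong complex. For $k\geq6$, it is a complex of
$k$--gons with all vertex links isomorphic to $L$. Let $F(L)$ be the subgroup
of $\Aut(L)$ generated by the automorphisms which fix some vertex together with
all its neighbours.

\begin{theo}\label{theo:AkL}
Let $k\geq6$ be even, and let $L$ be a finite connected graph with at least
three vertices. The group $\Aut A(k,L)$ is virtually simple if and only if
$F(L)$ has one or two orbits of vertices. Its simple subgroup of finite index
is then open, uncountable and non-linear, of index respectively
$2\,[\Aut(L):F(L)]$ or $k\,[\Aut(L):F(L)]$.
\end{theo}

Virtual simplicity is proved in \cite[Th\'eor\`eme 1.2]{HP} when $L$ is a thick
classical generalised polygon, and non-linearity under further restrictions.

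More generally, let $(W,S)$ be a Coxeter system with $S$ finite and with matrix
$(m_{st})$, and let $D$ be any group of automorphisms of its diagram. An
automorphism of the Cayley graph of $(W,S)$ induces at each vertex a
permutation of the set $S$ of labels. We denote by $G(W,S,D)$ the group of the
automorphisms for which all these permutations lie in $D$. When $D$ consists of
all diagram automorphisms, this is the full automorphism group of the Cayley
graph, or equivalently of the Davis--Moussong complex. For $s\in S$, let $F_s$
be the pointwise fixator in $D$ of $\st(s)=\{t\in S: m_{st}<\infty\}$. Set
\[
F=\langle F_s : s\in S\rangle\lhd D,\qquad
\Wb=W/\langle\!\langle\, s\,f(s) : s\in S,\ f\in F\,\rangle\!\rangle .
\]
The group $\Wb$ is a Coxeter group, whose diagram can be read off from that of
$W$ (see section \ref{sect:quotient}). As in \cite{HP}, a wall is \emph{proper}
if neither of its sides lies within bounded distance of it, and an automorphism
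fixes a wall \emph{strictly} if it fixes it pointwise and preserves each side.
For a group $G$ of automorphisms, $G^+$ is the subgroup generated by the
elements which strictly fix a proper wall.

\begin{theo}\label{theo:coxeter}
Let $(W,S)$ be a Coxeter system of finite rank, $D$ a group of diagram
automorphisms, and $G=G(W,S,D)$.
\begin{enumerate}
\item The subgroup $G^+$ is open, and $G/G^+$ is isomorphic to
$\Wb\rtimes(D/F)$.
\item The group $G^+$ is a direct product of simple, uncountable, non-linear
groups, one for each irreducible component of $(W,S)$ on which $F$ acts
non-trivially.
\item If $W$ is infinite, then $G$ is virtually simple if and only if $\Wb$ is
finite and exactly one irreducible component of $W$ is infinite.
\end{enumerate}
\end{theo}

In \cite[Th\'eor\`eme 1.3]{HP}, the group $W$ is hyperbolic, and $G^+$ is shown
to be simple modulo the kernel of its action at infinity. For general $W$, the
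criterion for the automorphism group to be non-discrete is in \cite{Whi,BF}.
The case of trees is that of the universal groups of M.~Burger and S.~Mozes
\cite{BM}. Virtual simplicity has been proved for particular right-angled
systems by N.~Lazarovich \cite{Laz}, and by M.~Amir and N.~Lazarovich
\cite{AL}, who define the groups $G(W,S,D)$ in the right-angled case.

Davis--Moussong complexes and cube complexes are examples of the \emph{even}
polyhedral complexes of \cite{HP}, which carry walls (see section
\ref{sect:even}). In this paper, an automorphism of a polyhedral complex is
always isometric on each cell; for these two classes of examples this is no
restriction. We call a CAT$(0)$ space \emph{minimal} if it is not contained in
a bounded neighbourhood of a proper closed convex subset. This holds if its
geodesic segments extend to lines. It also holds if the space is CAT$(-1)$ and
is a union of geodesic lines.

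\begin{theo}\label{theo:even}
Let $P$ be a locally finite {\rm CAT}$(0)$ even polyhedral complex with a
discrete cocompact group of automorphisms, and let $G=\Aut(P)$.
\begin{enumerate}
\item If the Tits boundary of $P$ has at least three points and is not a
spherical join, then every proper normal subgroup of $G^+$ is relatively
compact.
\item If $P$ is minimal, then $G^+$ is a (possibly empty) direct product of
simple, uncountable, non-linear groups, at most one for each non-Euclidean
de~Rham factor of $P$.
\end{enumerate}
\end{theo}

The hypothesis of (1) holds when the cocompact group is non-elementary
hyperbolic, as in \cite[Th\'eor\`eme 1.4]{HP}. In (2), no assumption takes the
place of hyperbolicity.

The simplicity statements above come from a result in which walls do not
appear. A CAT$(0)$ space is \emph{irreducible} if it is not a point, a line, or
a product of two spaces each having more than one point. An isometric action on
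it is \emph{minimal} if no non-empty proper closed convex subset is invariant.
It is \emph{geometrically dense} if, in addition, no point at infinity is
fixed. An automorphism is \emph{supported} in a set $C$ if it fixes every point
outside $C$.

\begin{theo}\label{theo:main}
Let $P$ be an irreducible {\rm CAT}$(0)$ polyhedral complex with finitely many
isometry types of cells, and let $G$ be a closed, geometrically dense subgroup
of $\Aut(P)$. Let $G^c$ be the subgroup generated by the elements of $G$ which
are supported in a proper closed convex subset of $P$. Then $G^c$ is contained
in every non-trivial subnormal subgroup of $G$. It is either trivial, or simple
and uncountable.
\end{theo}

The closest earlier result is that of Lazarovich \cite[Appendix]{Laz}. It
concerns locally finite, finite-dimensional irreducible cube complexes, and
groups with full limit set and with the independence property (P) of Tits. Its
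proof goes through rank rigidity for cube complexes. P.-E.~Caprace \cite{Cap}
treated right-angled buildings. For trees, property (P) was removed by
R.~M\"oller and J.~Vonk \cite{MV} for topological simplicity, and by A.~Garrido
and C.~Reid \cite[section 4]{GR} for abstract simplicity of locally compact
groups. The latter suggest in \cite[Remark 4.3]{GR} that the same should hold
for the cube complexes of \cite{HP,Laz}. Theorem \ref{theo:main} and its
relative form, Theorem \ref{theo:simple}, confirm this. Note that we assume $G$
closed instead of assuming (P). Thus non-closed groups with property (P), which
are allowed in \cite{Tit,HP,Laz}, are not covered here.

\medskip
The argument of Tits needs an element of the normal subgroup which moves a
half-space to infinitely many disjoint positions. We only ask for an element
whose powers move a given convex set off every bounded set. That this is enough
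is an idea from the theory of contraction groups of Caprace, Reid and G.~Willis
\cite{CRW1}, used for trees in \cite{GR}. To find such an element we use the
geometric density of normal subgroups, due to Caprace--Monod \cite{CM} and
Caprace--Lytchak \cite{CL} and recalled in section \ref{sect:background}. We
also need hyperbolic elements. These are obtained in section
\ref{sect:hyperbolic} from a theorem of H.~Izeki \cite{Ize}, by the method of
\cite{HIJKW,Sch}. Section \ref{sect:coxeter} is combinatorial: foldings and the
parallel wall theorem show that half-space fixators generate an open subgroup
of $G(W,S,D)$, and lead to the quotient. The simplicity theorem is proved in
section \ref{sect:simple}, and the four theorems above are deduced in section
\ref{sect:applications}.

\section{Background on CAT$(0)$ spaces}\label{sect:background}

Our references are \cite{BH} for CAT$(0)$ spaces and \cite{Dav} for Coxeter
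groups.

\subsection{Conventions}

A \emph{polyhedral complex} is a connected $M_\kappa$--polyhedral complex in
the sense of \cite[I.7]{BH}, with $\kappa\leq0$ and with finitely many isometry
types of cells. It is a complete geodesic space. Let $P$ be such a complex, and
assume that it is CAT$(0)$. The group $\Aut(P)$ of its cellular isometries has
the topology of pointwise convergence on vertices. If $P$ is locally finite,
the fixators of non-empty finite sets of vertices are compact and open. Every
element of $\Aut(P)$ is elliptic or hyperbolic \cite{Bri}. It has accordingly a
fixed point or an axis in each non-empty closed convex subset which it
preserves \cite[II.6.2]{BH}.

The closed convex subsets of $P$ have finite geometric dimension \cite{Kle},
hence finite telescopic dimension \cite[section 2.1]{CL}. By \cite{FL}, each of
them has a \emph{de~Rham decomposition} $\RR^m\times Y_1\times\dots\times Y_r$
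with the $Y_i$ irreducible, which its isometries preserve up to a permutation
of the $Y_i$.

We often use that a convex function which is bounded above on a geodesic ray is
non-increasing on it, and that otherwise it tends to $+\infty$ along the ray.

\subsection{Geometrically dense groups of isometries}

In this subsection, $Y$ is a complete CAT$(0)$ space of finite geometric
dimension.

\begin{theo}[Caprace--Lytchak]\label{theo:CL}\mbox{}
\begin{enumerate}
\item Let $(C_i)$ be a family of non-empty closed convex subsets of $Y$, stable
under finite intersections and with empty intersection. Then any group of
isometries of $Y$ which permutes the $C_i$ fixes a point of $\partial Y$.
\item Suppose that $Y$ is irreducible and that $G\leq\Isom(Y)$ is geometrically
dense. Then every non-trivial normal subgroup of $G$ is geometrically dense.
Moreover, $Y$ is the only unbounded closed convex subset which is at finite
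Hausdorff distance from each of its $G$--translates.
\end{enumerate}
\end{theo}

In (1), the set $\bigcap\partial C_i$ is non-empty, finite-dimensional and of
intrinsic radius at most $\pi/2$ by \cite[Theorem 1.1 and Proposition 2.1]{CL},
so it has a canonical centre by \cite[Proposition 1.4]{BL}. Assertion (2) is
\cite[Proposition 1.8(iii)]{CL}; for proper spaces it is due to \cite{CM}.

\begin{lemm}\label{lem:rays}
Let $Y$ be irreducible, $G\leq\Isom(Y)$ geometrically dense, and $\Lambda$ a
non-empty $G$--invariant subset of $\partial Y$. Let $\varphi\colon Y\to\RR$ be
convex and Lipschitz. If each point of $\Lambda$ is the endpoint of a ray on
which $\varphi$ is bounded above, then $\varphi$ is constant.
\end{lemm}

\begin{proof}
For $y\in Y$, let $H(y)$ be the closed convex hull of the rays from $y$ to the
points of $\Lambda$. Asymptotic rays issuing from $y$ and $z$ stay within
distance $d(y,z)$ of each other, and neighbourhoods of convex sets are convex.
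So $H(y)$ and $H(z)$ are at Hausdorff distance at most $d(y,z)$. As
$gH(y)=H(gy)$ for $g\in G$, Theorem \ref{theo:CL}(2) gives $H(y)=Y$. Being
Lipschitz, $\varphi$ is bounded above on every ray ending in $\Lambda$, hence
non-increasing on it. Therefore $\varphi\leq\varphi(y)$ on $H(y)=Y$, for every
$y$.
\end{proof}

The next lemma is well known, see \cite{AB}.

\begin{lemm}\label{lem:AB}
Suppose that $Y$ is proper, and that a group $\Gamma$ acts on it properly
discontinuously, cocompactly and minimally. Then every point of $\partial Y$
fixed by $\Gamma$ lies in the boundary of the Euclidean factor of $Y$.
\end{lemm}

\begin{proof}
Let $c$ be a ray from a point $o$ to the fixed point. Choose
$\gamma_k\in\Gamma$ such that the points $\gamma_kc(k)$ stay bounded. For $s$
in a finite generating set of $\Gamma$, we have $d(sc(k),c(k))\leq d(so,o)$. So
along a subsequence, starting at $k_0$ say, the elements
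$\gamma_ks\gamma_k^{-1}$ do not depend on $k$. Then
$z_k=\gamma_k^{-1}\gamma_{k_0}$ is central, and $d(z_ko,c(k))$ is bounded. By
minimality, a central element has constant displacement, so it is a translation
of the Euclidean factor \cite[II.6.15]{BH}. Hence $c$ stays at bounded distance
from the Euclidean slice through $o$.
\end{proof}

\begin{lemm}\label{lem:core}
Let $P$ be a locally finite {\rm CAT}$(0)$ polyhedral complex whose Tits
boundary has at least three points and is not a spherical join. Let
$G\leq\Aut(P)$ contain a discrete cocompact subgroup $\Gamma$. Then $G$
preserves an irreducible closed convex subset $Y$, at finite Hausdorff distance
from $P$, on which its action is geometrically dense.
\end{lemm}

\begin{proof}
The non-empty closed convex $\Gamma$--invariant subsets all meet one compact
set. They are at finite Hausdorff distance from $P$, so their boundary is
$\partial P$. By the hypothesis on $\partial P$, each of them has no Euclidean
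factor and exactly one unbounded de~Rham factor. By compactness and Zorn's
lemma, one of them is minimal for $\Gamma$, and one of them, say $Y$, is
minimal for $G$. Lemma \ref{lem:AB}, applied to the first, shows that $\Gamma$
fixes no point of $\partial P$. The group $G$ fixes the circumcentre of the
product of the bounded de~Rham factors of $Y$, so by minimality there are no
such factors.
\end{proof}

\subsection{Even polyhedral complexes}\label{sect:even}

A polyhedral complex is \emph{even} if, for each cell and each edge of that
cell, the reflection exchanging the ends of the edge preserves the cell and
fixes none of its vertices. The fixed sets of these reflections fit together
into \emph{walls}. Let $P$ be even and CAT$(0)$. We use the following facts
from \cite[section 4]{HP}, in particular Lemmes 4.4, 4.5 and 4.8.

The family of walls is locally finite. Each wall is closed and convex, and
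contains every geodesic segment which it meets in more than one point. Its
complement has two components. Their closures, the \emph{half-spaces}, are
convex. Each component of the complement of the union of the walls contains
exactly one vertex.

An automorphism which strictly fixes a wall is the identity on every cell
meeting that wall. It is therefore the product of two automorphisms, supported
in the two half-spaces. Conversely, an automorphism supported in a half-space
strictly fixes its wall. If a half-space $A$ is bounded by a proper wall, then
$d(\cdot,A)$ is unbounded on $P$.

\section{Hyperbolic automorphisms of polyhedral complexes}
\label{sect:hyperbolic}

Let $P$ be a CAT$(0)$ polyhedral complex, not necessarily locally finite. We
first check that $\Aut(P)$ has a uniform elliptic gap, in the terminology of
J.~Schillewaert \cite{Sch}.

\begin{lemm}\label{lem:gap}
There is a constant $K>0$ such that $d(x,\Fix g)\leq K\,d(x,gx)$ for every
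elliptic $g\in\Aut(P)$ and every $x\in P$.
\end{lemm}

\begin{proof}
Give the simplices of the barycentric subdivision of $P$ their barycentric
coordinates. (For hyperbolic simplices, take the linear coordinates of the
hyperboloid model, normalised to have sum $1$.) Since there are finitely many
shapes, they identify each simplex with a standard simplex in a uniformly
bi-Lipschitz way. Each vertex $v$ of the subdivision thus defines a function
$\lambda_v\colon P\to[0,1]$. These functions are $c$--Lipschitz for a constant
$c$ independent of $v$, and satisfy $\lambda_{gv}(gy)=\lambda_v(y)$. Fix
$\delta_0>0$ with $(1+\dim P)\,c\,\delta_0<1$.

Let $y$ be a point with $\delta=d(y,gy)\leq\delta_0$. If
$\lambda_v(y)>c\delta$, then $\lambda_v(gy)$ and $\lambda_{gv}(gy)$ are both
positive. So $v$ and $gv$ are the centres of two nested cells of the same
dimension, and $gv=v$. The vertices moved by $g$ therefore have total weight at
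most $(1+\dim P)\,c\,\delta<1$ in $y$. Deleting them and renormalising gives a
point fixed by $g$, at distance at most $K\delta$ from $y$, where $K$ depends
only on $P$.

Now suppose $d(x,gx)>\delta_0$. Let $p$ be the projection of $x$ to $\Fix g$,
and choose $y\in[p,x]$ with $d(y,gy)=\delta_0$. Then $p$ is also the projection
of $y$. By convexity of the displacement function,
$d(x,gx)/d(x,p)\geq d(y,gy)/d(y,p)\geq1/K$.
\end{proof}

\begin{theo}[Izeki {\cite[Theorem A]{Ize}}]\label{theo:izeki}
Let a countable group $N$ act isometrically on a complete {\rm CAT}$(0)$ space
$Y$ of finite telescopic dimension, with no fixed point in $\partial Y$. Let
$x\in Y$, and let $\mu$ be a symmetric probability measure whose support
generates $N$, with $\sum_g\mu(g)\,d(x,gx)^2<\infty$. If the drift
\[\ell=\lim_{n\to\infty}\frac1n\sum_g\mu^{*n}(g)\,d(x,gx)\]
is zero, then $N$ preserves a convex subset isometric to $\RR^m$ for some
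$m\geq0$.
\end{theo}

Given Lemma \ref{lem:gap}, the following proposition can be deduced from
\cite[Theorem A]{Sch}. We prove it from Theorem \ref{theo:izeki}, along the
same lines, so as to depend only on published results. The comparison of the
products $ab$ and $ba$ appears in \cite{HIJKW} and \cite{Sch}.

\begin{prop}\label{prop:hyperbolic}
Let $N\leq\Aut(P)$ preserve a closed convex subset $Y$ with more than one
point, and act minimally on it. Then $N$ contains a hyperbolic element.
\end{prop}

\begin{proof}
We first reduce to the case where $N$ is countable. Let $E_0\subset Y$ consist
of two points, and let $N_0=\{1\}$. Suppose that a countable set $E_i\subset Y$
and a countable subgroup $N_i$ are given. By minimality, there is a countable
subgroup $N_{i+1}\supset N_i$ such that the closed convex hull of $N_{i+1}a$
contains $E_i$, for each $a\in E_i$. Let $E_{i+1}$ be the union of the
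$N_{i+1}$--orbits of the points of $E_i$ and of the midpoints of pairs of such
points. The closure $Y'$ of $\bigcup E_i$ is convex and invariant under
$N'=\bigcup N_i$. The closed convex hull of $N'a$ is $Y'$ for a dense set of
points $a\in Y'$. This then holds for all $a\in Y'$, because the hulls of $N'a$
and $N'b$ are at Hausdorff distance at most $d(a,b)$. We replace $(N,Y)$ by
$(N',Y')$.

Suppose that all elements of $N$ are elliptic. Lemma \ref{lem:gap} gives
\begin{equation}\label{eq:powers}
d(x,g^kx)\leq2K\,d(x,gx)\qquad(g\in N,\ x\in Y,\ k\geq1).
\end{equation}
An elliptic isometry fixing a point at infinity preserves the horoballs centred
there. So, by minimality, $N$ fixes no point of $\partial Y$. Fix $x\in Y$ and
a symmetric probability measure $\mu$ on $N$, with full support and finite
second moment. Let $\ell$ be its drift.

Suppose $\ell=0$. By Theorem \ref{theo:izeki} and minimality, $Y=\RR^m$ with
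$m\geq1$. Let $g\in N$ have linear part $T\neq I$. There is a unit vector $v$,
in a plane rotated by $T$ or on a line reversed by $T$, with $|T^kv-v|\geq1$
for some $k$. Taking a fixed point of $g$ as origin, \eqref{eq:powers} gives
$\|T-I\|\geq1/(2K)$. So the linear parts form a discrete, hence finite,
subgroup of $O(m)$. As $N$ contains no non-trivial translation of $Y$, it acts
through a finite group and fixes a point. This contradicts minimality.

Suppose $\ell>0$. Let $\mathbf a_n,\mathbf b_n$ be independent random elements
of law $\mu^{*n}$. Both $\mathbf a_n\mathbf b_n$ and $\mathbf b_n\mathbf a_n$
have law $\mu^{*2n}$. By the subadditive ergodic theorem,
\[
\tfrac1n\bigl(d(x,\mathbf a_nx),\ d(x,\mathbf b_nx),\
d(x,\mathbf a_n\mathbf b_nx),\ d(x,\mathbf b_n\mathbf a_nx)\bigr)
\longrightarrow(\ell,\ell,2\ell,2\ell)
\]
in probability. So there are sequences $a_n,b_n$ in $N$ for which the same
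convergence holds. Put $g_n=a_nb_n$. An ultralimit of the pointed spaces
$(Y,d/n,x)$ is CAT$(0)$. In it, let $x_{2j}$ and $x_{2j+1}$ be the points
defined by the sequences $(g_n^jx)_n$ and $(g_n^ja_nx)_n$. Then
$d(x_i,x_{i+1})=\ell$ and $d(x_i,x_{i+2})=2\ell$ for all $i\geq0$. The broken
line through the $x_i$ is a local geodesic, hence a geodesic, and
$d(x_0,x_{2k})=2k\ell$. But \eqref{eq:powers} gives $d(x_0,x_{2k})\leq4K\ell$,
which is absurd for $k>2K$.
\end{proof}

\section{Automorphism groups of the Cayley graph of a Coxeter system}
\label{sect:coxeter}

We fix $(W,S)$ and $D$ as in the introduction, and write $G=G(W,S,D)$. Let
$\Sigma$ be the Davis--Moussong complex, with all edges of length $1$. It is a
locally finite CAT$(0)$ even complex. Its cells correspond to the cosets $wW_J$
of the finite special subgroups, and its $1$--skeleton is the Cayley graph. A
\emph{root} is the set of vertices of a half-space. Roots span connected
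subgraphs, and the complement of a root in $W$ is a root.

\subsection{Local actions}

For an automorphism $g$ of the Cayley graph and $w\in W$, define the
permutation $\sigma_g(w)$ of $S$ by $g(ws)=g(w)\,\sigma_g(w)(s)$. Then
$\sigma_{gh}(w)=\sigma_g(h(w))\,\sigma_h(w)$, and $g$ is determined by $g(1)$
and $\sigma_g$.

By \cite[Corollaire 5.8]{HP}, $g$ extends to the cell complex $\Sigma$. So if
$s\neq t$ and $m_{st}<\infty$, it sends the polygon $wW_{\{s,t\}}$ to a
polygon, whose edges are labelled alternately $\sigma_g(w)(s)$ and
$\sigma_g(w)(t)$. Applying this also to $g^{-1}$, we see that $\sigma_g(w)$ is
a diagram automorphism. We also see that $\sigma_g(w)$ and $\sigma_g(ws)$ agree
on $\st(s)$. In particular, the restriction of $\sigma_g$ to $J$ is constant
along each cell $wW_J$, so the extension of $g$ can be taken isometric. Thus
$G$ is a closed subgroup of $\Aut(\Sigma)$. It contains $W\rtimes D$, the
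element $wd$ having constant local action $d$.

Call a map $\sigma\colon W\to D$ \emph{admissible} if
$\sigma(w)^{-1}\sigma(ws)\in F_s$ for all $w\in W$ and $s\in S$. The following
description is close to those in \cite{Whi,BF}.

\begin{lemm}\label{lem:admissible}
For $g\in G$, the map $\sigma_g$ is admissible. Conversely, for each admissible
$\sigma$, there is a unique $g_\sigma\in G$ which fixes $1$ and has local
action $\sigma$.
\end{lemm}

\begin{proof}
The first assertion has just been proved. Let $\sigma$ be admissible. To an
edge path starting at $1$, associate the path starting at $1$ obtained by
replacing each step from $w$ to $ws$ by a step labelled $\sigma(w)(s)$.
Backtracks go to backtracks. Along a polygon of type $\{s,t\}$, the restriction
of $\sigma$ to $\{s,t\}$ is constant, so polygons go to polygons. We obtain a
cellular map from the $2$--skeleton of $\Sigma$ to itself, which induces
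isomorphisms of vertex links. It is a covering map of a simply connected
complex, hence an automorphism.
\end{proof}

\subsection{Foldings and fixators of half-spaces}

For a root $\alpha$, let $R(\alpha)$ be the group of the elements of $G$ which
fix all the vertices outside $\alpha$ and all their neighbours. It is compact,
and its elements are supported in the half-space with vertex set $\alpha$. If
$\alpha\subset\beta$, then $R(\alpha)\subset R(\beta)$. Let $G^\circ$ be the
subgroup of $G$ generated by all the $R(\alpha)$. It is normal, and our aim is
to show that it is open.

A subset of $W$ is \emph{convex} if it is an intersection of roots. The convex
hull of a finite set is finite. Indeed, only finitely many walls separate two
points of the set, and a point of the hull is determined by its position with
respect to these walls. For a finite convex set $B$ containing $1$, let $U_B$
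be the fixator in $G$ of $B$ and of all the neighbours of points of $B$. It is
compact and open. We write $U=U_{\{1\}}$.

\begin{lemm}\label{lem:folding}
The groups $R(\alpha)$, with $\alpha$ disjoint from $B$, generate a dense
subgroup of $U_B$.
\end{lemm}

\begin{proof}
These groups are contained in $U_B$. Let $\alpha$ be a root disjoint from $B$,
and $r$ the reflection in its wall. The \emph{folding}
$\phi_\alpha\colon W\to W$ sends $w\in\alpha$ to $rw$ and fixes the other
vertices. As $1\notin\alpha$, it strictly decreases the word length of each
element of $\alpha$. It sends an edge either to an edge with the same label or
to a vertex. Hence, if $\sigma$ is admissible, so is $\sigma\circ\phi_\alpha$.
These two maps agree on $W\setminus\alpha$, which is connected and contains
$1$. So $g_\sigma$ and $g_{\sigma\circ\phi_\alpha}$ agree on $W\setminus\alpha$
and on its neighbours, that is,
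\begin{equation}\label{eq:fold}
g_{\sigma\circ\phi_\alpha}\in g_\sigma R(\alpha).
\end{equation}

Let $g=g_\sigma\in U_B$, so that $\sigma=1$ on $B$. Let $E$ be a ball centred
at $1$ in the Cayley graph. If a finite set has a point outside $B$, that point
lies in a root disjoint from $B$, and the corresponding folding decreases the
sum of the lengths of the elements of the set. So there are roots
$\alpha_1,\dots,\alpha_k$, disjoint from $B$, such that
$\phi=\phi_{\alpha_k}\circ\dots\circ\phi_{\alpha_1}$ maps $E$ into $B$. Then
$\sigma\circ\phi=1$ on $E$, so $g_{\sigma\circ\phi}$ fixes $E$. Applying
\eqref{eq:fold} $k$ times, we get $g_{\sigma\circ\phi}=gh$ with
$h\in R(\alpha_k)\cdots R(\alpha_1)$. Thus $h$ agrees with $g^{-1}$ on $E$.
Since $g$ and $E$ are arbitrary, the lemma follows.
\end{proof}

\begin{prop}\label{prop:open}
The group $G^\circ$ contains $U$.
\end{prop}

\begin{proof}
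Consider the roots not containing $1$. Each is contained in a maximal one,
since only finitely many walls separate $1$ from a given vertex. By the
parallel wall theorem of B.~Brink and R.~Howlett \cite[Theorem 2.8]{BrH}, there
are only finitely many maximal ones, say $\beta_1,\dots,\beta_m$.

Choose a finite convex set $B$ which contains $1$ and, for each $i$, both ends
of an edge crossing the wall of $\beta_i$. Then $U_B$ preserves each $\beta_i$,
so $R_i=R(\beta_i)\cap U_B$ is a compact normal subgroup of $U_B$. The product
$R_1\cdots R_m$ is therefore a compact subgroup. It contains $R(\alpha)$ for
every root $\alpha$ disjoint from $B$. By Lemma \ref{lem:folding},
\[U_B=R_1\cdots R_m\subset G^\circ .\]
So $G^\circ$ is open, hence closed. By Lemma \ref{lem:folding} for the convex
set $\{1\}$, it contains $U$.
\end{proof}

\subsection{Computation of the quotient}\label{sect:quotient}

The group $\Wb$ is generated by one involution for each $F$--orbit in $S$. Two
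distinct orbits $a,b$ are subject to $(ab)^m=1$, where $m$ is the greatest
common divisor of the finite $m_{st}$ with $s\in a$ and $t\in b$; there is no
relation if all these $m_{st}$ are infinite. When $m=1$, one merges $a$ and $b$
and starts again. This ends with a Coxeter presentation. Let
$\pi\colon W\to\Wb$ be the projection. As $F$ is normal in $D$, the action of
$D$ on $W$ induces an action of $D/F$ on $\Wb$.

For $g\in G$, admissibility shows that the coset $\delta(g)=\sigma_g(w)F$ does
not depend on $w$. So $\delta\colon G\to D/F$ is a homomorphism. By induction
on the length of $w$,
\begin{equation}\label{eq:affine}
\pi(g(w))=\pi(g(1))\cdot\delta(g)(\pi(w)).
\end{equation}
Hence $\Phi(g)=(\pi(g(1)),\delta(g))$ defines a homomorphism
$\Phi\colon G\to\Wb\rtimes(D/F)$. Its restriction to $W\rtimes D$ is the
natural surjection.

\begin{theo}\label{theo:kernel}
The kernel of $\Phi$ is $G^\circ$. It contains every element of $G$ which
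strictly fixes a wall.
\end{theo}

\begin{proof}
Let $g\in G$ strictly fix the wall crossing the edge $\{w,ws\}$. Then $g$ fixes
this edge and all the polygons containing it. So $g(w)=w$ and
$\sigma_g(w)\in F_s$. Hence $\delta(g)=1$, and $\Phi(g)=1$ by
\eqref{eq:affine}. In particular $G^\circ\subset\ker\Phi$.

Next, let $s\in S$ and $f\in F_s$. Let $\sigma$ be equal to $f$ on the special
subgroup $W_{S\setminus\{s\}}$ and to $1$ elsewhere. Every edge leaving that
subgroup is labelled $s$, so $\sigma$ is admissible. The automorphism
$g_\sigma$ fixes the vertex $s$ and has trivial local action there, so it lies
in $sUs^{-1}$. Also $f^{-1}g_\sigma\in U$. By Proposition \ref{prop:open},
$f\in G^\circ$. So the normal subgroup $G^\circ$ contains $F$, and all the
commutators $s\,f\,s\,f^{-1}=s\,f(s)$ with $s\in S$ and $f\in F$. It therefore
contains $\ker\Phi\cap(W\rtimes D)$.

Finally, any $g\in G$ can be written $g=wdu$ with $w=g(1)$, $d=\sigma_g(1)$ and
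$u\in U\subset G^\circ$. If $\Phi(g)=1$, then $\Phi(wd)=1$, and so
$g\in G^\circ$.
\end{proof}

\section{Simplicity of groups of automorphisms with convex support}
\label{sect:simple}

In this section, $P$ is a CAT$(0)$ polyhedral complex and $G$ is a closed
subgroup of $\Aut(P)$. We are given a $G$--invariant closed convex subset $Y$
of $P$, which is irreducible and on which the action of $G$ is geometrically
dense. It need not be a subcomplex.

\begin{defi}
A non-empty closed convex subset $C$ of $P$ is \emph{small} if $d(\cdot,C)$ is
unbounded on $Y$. We denote by $G^c$ the subgroup generated by the elements of
$G$ which are supported in a small set. It is normal in $G$.
\end{defi}

\begin{theo}\label{theo:simple}
Every subnormal subgroup of $G$ either fixes $Y$ pointwise or contains $G^c$.
The image of $G^c$ in $\Isom(Y)$ is either trivial, or simple and uncountable.
\end{theo}

Say that a sequence $(v_k)_{k\geq0}$ in $G$ is \emph{null} if each bounded
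subset of $P$ is fixed pointwise by all but finitely many $v_k$. In that case,
the products $v_0v_1\cdots v_m$ are eventually constant on each ball. Their
limit $f$ is a cellular isometric embedding. It maps each ball $B(o,R)$ onto
$B(f(o),R)$, so it is an automorphism. Since $G$ is closed, $f\in G$. We write
$f=v_0v_1v_2\cdots$.

For $n\in G$, let $\con(n)$ be the set of the $u\in G$ for which the sequence
$(n^kun^{-k})_{k\geq0}$ is null. The next lemma plays the part of
\cite[4.3]{Tit} and \cite[Lemme 6.4]{HP}. For locally compact groups, a
stronger result is proved in \cite{CRW1}.

\begin{lemm}\label{lem:commutator}
A subnormal subgroup of $G$ which contains $n$ contains $\con(n)$.
\end{lemm}

\begin{proof}
Let $u\in\con(n)$. Put $u_k=n^kun^{-k}$ and $f=u_0u_1u_2\cdots$. Then
$n^kfn^{-k}=u_ku_{k+1}\cdots$, so $f\in\con(n)$. Moreover $f=u\,nfn^{-1}$, that
is,
\[u=(fnf^{-1})\,n^{-1}.\]
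Let $N_j\lhd\dots\lhd N_1\lhd N_0=G$, with $n\in N_j$. This formula shows that
$\con(n)\subset N_i$ implies $\con(n)\subset N_{i+1}$.
\end{proof}

\begin{lemm}\label{lem:escape}
Let $N$ be a subnormal subgroup of $G$ which does not fix $Y$ pointwise, and
let $C$ be a small set. There is $n\in N$ such that every element of $G$
supported in $C$ lies in $\con(n)$.
\end{lemm}

\begin{proof}
By repeated application of Theorem \ref{theo:CL}(2), the action of $N$ on $Y$
is geometrically dense. Let $\Lambda\subset\partial Y$ be the set of endpoints
of the axes in $Y$ of the hyperbolic elements of $N$. It is $N$--invariant, and
non-empty by Proposition \ref{prop:hyperbolic}. The function $d(\cdot,C)$ is
convex, Lipschitz and non-constant on $Y$. By Lemma \ref{lem:rays}, applied to
$N$, it is unbounded on an axis of some $n\in N$. So it tends to infinity
towards one end of this axis. Let $y$ be a point of the axis. Replacing $n$ by
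its inverse if necessary, we have
\[d(y,n^kC)=d(n^{-k}y,C)\longrightarrow+\infty .\]
If $u$ is supported in $C$, then $n^kun^{-k}$ is supported in $n^kC$, and so
$u\in\con(n)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:simple}]
The first assertion follows from Lemmas \ref{lem:commutator} and
\ref{lem:escape}. Let $Q$ be the image of $G^c$ in $\Isom(Y)$, and suppose
$Q\neq\{1\}$. The preimage in $G^c$ of a non-trivial normal subgroup of $Q$ is
subnormal in $G$, so it is equal to $G^c$. Thus $Q$ is simple.

Choose $u\in G$ supported in a small set and acting non-trivially on $Y$. By
the two lemmas, there is $n\in G^c$ with $u\in\con(n)\subset G^c$. Put
$u_k=n^kun^{-k}$. Choose inductively integers $k_0<k_1<\cdots$ and points
$y_i\in Y$, so that $u_{k_i}$ moves $y_i$, while $u_{k_j}$ fixes $y_i$ for
$j>i$. For $\varepsilon\in\{0,1\}^\NN$, the product
$u_{k_0}^{\varepsilon_0}u_{k_1}^{\varepsilon_1}\cdots$ lies in $\con(n)$. If
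two sequences $\varepsilon$ first differ at the index $i$, the two products
differ at $y_i$. So $Q$ is uncountable.
\end{proof}

For non-linearity we use locally normal subgroups, in the spirit of
\cite{CRW2}.

\begin{prop}\label{prop:nonlinear}
Suppose moreover that $P$ is even and locally finite, and that some element of
$G$, acting non-trivially on $Y$, is supported in a small half-space $A$. Then
the image $Q$ of $G^c$ in $\Isom(Y)$ is non-linear.
\end{prop}

\begin{proof}
The group $Q$ is infinite and simple. Suppose that it is linear, and give it
the induced Zariski topology, to which the words closed and dense now refer.
Let $\mathcal V$ be the set of the images in $Q$ of the groups $G^c\cap V$,
where $V$ is a compact open subgroup of $G$. The members of $\mathcal V$ are
pairwise commensurable, any two contain a third, and $\mathcal V$ is invariant
under conjugation. No member is trivial, since each contains the image of $u_k$
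for large $k$, in the notation of the previous proof. As the Zariski topology
is Noetherian, there is a smallest group among the closures of the members of
$\mathcal V$. It is normal and non-trivial, hence equal to $Q$. So all the
members of $\mathcal V$ are dense.

Let $\mathcal R$ be the set of the non-trivial subgroups of $Q$ which are
contained in a member of $\mathcal V$ and normalised by a member of
$\mathcal V$. If $R\in\mathcal R$, the normaliser of the closure of $R$ is
closed and dense. So $R$ is dense, and in particular infinite. Let
$R,R'\in\mathcal R$, and let $V\in\mathcal V$ normalise both. The groups
$R\cap V$ and $R'\cap V$ have finite index in $R$ and $R'$, so they belong to
$\mathcal R$ and are dense. Since $Q$ is not abelian, they do not commute. As
both are normal in $V$, they intersect non-trivially. Thus $\mathcal R$ is
stable under finite intersections.

For $h\in G$, let $R_h$ be the image in $Q$ of the group of the elements of $G$
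supported in $hA$. That group is contained in, and normalised by, the fixator
of an edge crossing the wall of $hA$. So $R_h\in\mathcal R$. The intersection
of all the sets $hA\cap Y$ is closed, convex, $G$--invariant and different from
$Y$, hence empty. Since $G$ fixes no point of $\partial Y$, Theorem
\ref{theo:CL}(1) gives $h_1,\dots,h_m\in G$ with
$h_1A\cap\dots\cap h_mA\cap Y=\emptyset$. An element of
$R_{h_1}\cap\dots\cap R_{h_m}$ then fixes every point of $Y$. So this member of
$\mathcal R$ is trivial, a contradiction.
\end{proof}

\section{Applications}\label{sect:applications}

\begin{proof}[Proof of Theorem \ref{theo:main}]
Take $Y=P$. By Proposition \ref{prop:hyperbolic}, $\partial P$ is non-empty. By
Lemma \ref{lem:rays} with $\Lambda=\partial P$, every non-empty proper closed
convex subset of $P$ is small. So the two definitions of $G^c$ agree, and
Theorem \ref{theo:simple} applies.
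\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:even}]
By section \ref{sect:even}, $G^+$ is generated by the automorphisms supported
in half-spaces bounded by proper walls.

(1) Let $Y$ be given by Lemma \ref{lem:core}. Half-spaces bounded by proper
walls are small, so $G^+\subset G^c$. A proper normal subgroup of $G^+$ is
subnormal in $G$ and does not contain $G^c$. By Theorem \ref{theo:simple}, it
fixes $Y$ pointwise, so it is relatively compact.

(2) Let $P=\RR^m\times Y_1\times\dots\times Y_r$ be the de~Rham decomposition.
As $P$ is minimal, the proper spaces $Y_i$ are unbounded, so they have
non-empty boundary. Let $G'$ be the finite index subgroup of $G$ which does not
permute the factors. It contains a discrete cocompact subgroup, which acts
minimally because $P$ is minimal. By Lemma \ref{lem:AB}, the action of $G'$ on
each $Y_i$ is geometrically dense. By Lemma \ref{lem:rays}, bounded convex
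Lipschitz functions on $Y_i$ are constant. The same is true on $\RR^m$. Let
$G_i$ be the subgroup of $G'$ acting trivially on all the factors other than
$Y_i$. It is closed in $G$ and normal in $G'$.

Let $g\neq1$ be supported in a half-space $A$ bounded by a proper wall. As $g$
fixes a product of balls pointwise, it lies in $G'$ and acts trivially on
$\RR^m$. Suppose that it moves a point $y$ of the factor $Y_i$. Then $A$
contains all the points whose $i$--th coordinate is $y$, so
$d(x,A)\leq d(x_i,y)$ for all $x\in P$. The function $d(\cdot,A)$ is therefore
bounded, hence constant, on each slice parallel to another factor. So it
depends only on $x_i$. Since it is unbounded, there is only one such index $i$.
Thus $g\in G_i$, and $d(\cdot,A)$ is unbounded on every slice parallel to
$Y_i$.

It follows that $G^+$ is the direct product of the groups $H_i$, where $H_i$ is
generated by the elements $g$ as above which lie in $G_i$. Suppose
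$H_i\neq\{1\}$, and let $Y$ be a slice parallel to $Y_i$. The group $G_i$
preserves $Y$ and acts faithfully on it. This action is geometrically dense by
Theorem \ref{theo:CL}(2). The group $H_i$ is normal in $G_i$ and contained in
$G_i^c$. By Theorem \ref{theo:simple}, it is equal to $G_i^c$, simple and
uncountable. It is non-linear by Proposition \ref{prop:nonlinear}.
\end{proof}

We return to the notation of section \ref{sect:coxeter}.

\begin{prop}\label{prop:irreducible}
Suppose that $(W,S)$ is irreducible and that $F\neq\{1\}$. Then all the walls
of $\Sigma$ are proper, and $G^\circ$ is simple, uncountable and non-linear.
\end{prop}

\begin{proof}
Choose $s,t\in S$ and $f\in F_s$ with $f(t)\neq t$. Then
$m_{st}=m_{s\,f(t)}=\infty$, and $W$ contains the free product
$\langle s\rangle*\langle t,f(t)\rangle$. So $W$ is not virtually abelian. In
particular, it is neither finite nor affine, and $\partial\Sigma$ has more than
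two points. By \cite[section 4]{CF}, an irreducible Coxeter group of finite
rank which is neither finite nor affine contains a hyperbolic isometry of
$\Sigma$ whose axes bound no flat half-plane. The ends of such an axis are at
Tits distance greater than $\pi$ \cite[II.9.21]{BH}, so $\partial\Sigma$ is not
a join. Let $Y$ be given by Lemma \ref{lem:core}.

The kernel of the action of $W$ on $Y$ is finite and normal. It is trivial,
because the non-trivial conjugacy classes of an irreducible, infinite,
non-affine Coxeter group are infinite \cite[Theorem 1.4]{Qi}. So $Y$ is
contained in no wall.

Suppose that a wall is not proper. The reflection $r$ in this wall exchanges
its sides, so $r$ has bounded displacement. By Lemma \ref{lem:rays}, its
displacement is constant on $Y$. This constant is zero, since $r$ fixes the
midpoint of $[y,ry]$ for $y\in Y$. Then $Y$ lies in the wall, which is
impossible. Thus all walls are proper, all half-spaces are small, and
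$G^\circ\subset G^c$.

A segment from a point of a wall $M$ to a point of $Y\setminus M$ meets $M$
only once. So $M\cap Y$ is nowhere dense in $Y$. As the family of walls is
locally finite, some $y\in Y$ lies on no wall. The orbit $Wy$ meets every
component of the complement of the walls, and each component contains exactly
one vertex. So an automorphism which fixes $Y$ pointwise fixes all the
vertices, and $G$ acts faithfully on $Y$.

The normal subgroup $G^\circ$ contains $F$ by Theorem \ref{theo:kernel}, so it
is non-trivial. By Theorem \ref{theo:simple}, it is equal to $G^c$, simple and
uncountable. It is non-linear by Proposition \ref{prop:nonlinear}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:coxeter}]
Let $(W_i,S_i)$ be the irreducible components, and let $F^{(i)}$ be generated
by the $F_s$ with $s\in S_i$. This group fixes $S\setminus S_i$ pointwise, so
$F=\prod F^{(i)}$. It is trivial if $W_i$ is finite. Put
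$G_i=G(W_i,S_i,F^{(i)})$. For $s\in S_i$, the group $F_s$ is the same for this
system as for $(W,S,D)$. Hence $\Wb=\prod\Wb_i$.

By Theorem \ref{theo:kernel}, an element $g\in G$ lies in $G^\circ$ if and only
if $\sigma_g$ takes its values in $F$ and $\pi(g(1))=1$. Across an edge with
label in $S_j$, the value of $\sigma_g$ changes by an element of $F^{(j)}$. So
the $i$--th component of $\sigma_g(w)$ depends only on the $i$--th component of
$w$, and $g$ is a product of elements $g_i\in G_i$, acting coordinatewise.
Applying Theorem \ref{theo:kernel} to each $G_i$, we obtain
$G^\circ=\prod G_i^\circ$, where $G_i^\circ$ is trivial if $F^{(i)}$ is.

If $F^{(i)}\neq\{1\}$, Proposition \ref{prop:irreducible} applies to $G_i$. The
complex $\Sigma$ is the product of the complexes of the components, and a
proper wall of a factor gives a proper wall of $\Sigma$. So
$G^\circ\subset G^+$. The reverse inclusion is part of Theorem
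\ref{theo:kernel}. Assertions (1) and (2) now follow from Proposition
\ref{prop:open}, Theorem \ref{theo:kernel} and Proposition
\ref{prop:irreducible}.

If $\Wb$ is finite, then $F^{(i)}\neq\{1\}$ exactly when $W_i$ is infinite. So
the condition in (3) is sufficient. Conversely, let $H$ be a simple subgroup of
finite index in the infinite group $G$. Finitely generated Coxeter groups are
residually finite, and so is $G/G^+$. Hence $H\subset G^+$, and $\Wb$ is
finite. A finite product of infinite simple groups has no proper subgroup of
finite index, so $G^+=H$. Thus there is exactly one infinite component.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:AkL}]
The system $W(k,L)$ has at least three generators, no two of which commute. So
it is irreducible and infinite. Take $D=\Aut(L)$, so that $F=F(L)$. The Coxeter
generators of $\Wb$ are the $F$--orbits of vertices. The product of two of them
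has order $k/2\geq3$ if an edge joins them, and infinite order otherwise. Since
$L$ is connected, $\Wb$ has order $2$ if there is one orbit, has order $k$ if
there are two, and is infinite if there are more. Theorem \ref{theo:coxeter}
gives the result.
\end{proof}

\noindent{\bf Examples}\quad
In both examples $L$ contains a triangle, so $A(6,L)$ contains Euclidean planes
tiled by hexagons.

(1) Let $L$ be the graph whose vertices are the $2$--element subsets of
$\{1,\dots,n\}$, with $n\geq6$, disjoint subsets being adjacent. Its
automorphism group is the symmetric group $\mathfrak S_n$. The transposition
$(i\,j)$ fixes $\{i,j\}$ and all its neighbours, so $F(L)=\Aut(L)$. Hence
$\Aut A(6,L)$ has a simple subgroup of index $2$.

(2) Let $L$ be the complete tripartite graph on $3+3+3$ vertices. Then
$F(L)=\mathfrak S_3^3$ has three orbits. The group $G=\Aut A(6,L)$ is not
virtually simple, but $G^+$ is simple and open, and $G/G^+$ is the extension of
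the affine Coxeter group of type $\widetilde A_2$ by its diagram automorphisms.

\end{document}
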